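\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{I\!I}
\newcommand{\E}{\mathcal{E}}

\title{Sharp volume bounds and a sphere theorem\\ for Beltrami fields with symmetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\alpha$ be a contact form on a closed 3-manifold $M$, $g$ an adapted metric, and $X\not\equiv0$ a Killing field preserving $\xi=\ker\alpha$. When $X$ has no zeros and $\xi$ is not universally tight, we bound $\Vol(M)$ from below, with the optimal constant and with no assumption on the orbits of $X$. We also prove that $\xi$ is universally tight if $\|\alpha\|^2g$ has positive sectional curvature. No pinching is needed, and for compatible metrics positive Ricci curvature suffices.
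\end{abstract}
\begin{center}
\small {\bf keywords}: tight contact structures, Beltrami fields, Killing fields, dividing sets, contact sphere theorem, Reilly's formula.
\end{center}

\section{Introduction.}\label{sec:1}

A 1-form $\alpha$ on a 3-manifold $M$ is a \emph{contact form} if $\alpha\wedge d\alpha$ has no zeros, and the plane field $\xi=\ker\alpha$ is then a \emph{contact structure}. It is \emph{overtwisted} when some embedded disc is tangent to $\xi$ at all of its boundary points, and \emph{tight} otherwise. It is \emph{universally tight} when its lift to the universal cover is tight. Overtwisted structures are classified by homotopy data \cite{Eliashberg89}, so the first thing one wants to know about a contact structure is on which side of this dichotomy it lies.

Chern and Hamilton \cite{CH85} proposed to study contact forms through Riemannian metrics. A metric $g$ is \emph{adapted} to $\alpha$ (\emph{weakly compatible}, in the language of \cite{EKM12}) if
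\begin{equation}\label{eq:beltrami}
\ast\,d\alpha=\mu\,\alpha
\end{equation}
for a nowhere zero function $\mu$. The vector field dual to $\alpha$ is then a \emph{Beltrami field} \cite{EG00}. The metric is \emph{compatible} if moreover $\|\alpha\|=1$ and $\mu$ is constant.

Komendarczyk \cite[Theorems 6.1 and 6.5]{K08} found a volume obstruction to overtwistedness. Suppose that $\alpha$ is preserved by a unit Killing field $X$ with closed orbits, and that the orbit space is covered, with degree $k$, by a surface of positive genus. If $\xi$ is not universally tight, then
\begin{equation}\label{eq:old}
m_\alpha\Vol(M)\ \geq\ \frac{2\pi\,l_{\min}}{k}.
\end{equation}
Here $l_{\min}$ is the length of the shortest orbit and $m_\alpha=\max_M Q^+$, where $Q$ is the sum of $\Delta_M\ln\|\alpha\|$ and the curvature of the orbit space, and $Q^+=\max(Q,0)$. Two matters are left open at the end of \cite[Section 6]{K08}: the dependence on $k$, and the case of spherical or bad orbit spaces.

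Later work dispensed with symmetry at the price of strong curvature conditions. Etnyre, Komendarczyk and Massot \cite{EKM12} gave tightness criteria in nonpositive curvature and proved the \emph{contact sphere theorem}: a compatible metric of $4/9$-pinched positive curvature forces universal tightness. Ge and Huang \cite{GH16} lowered the constant to $1/4$, and left open whether this is optimal. For adapted metrics the theorem fails, because the round sphere has overtwisted $S^1$-invariant curl eigenfields \cite{PS23}. For adapted metrics with $\|\alpha\|=1$, Becker \cite{Becker} proved universal tightness in constant curvature and for isometric Reeb flows, and noted that no counterexample to the $1/4$-pinched statement is known. Sub-Riemannian estimates of tight neighborhoods appear in \cite{ABBR}. We know of no later improvement of \eqref{eq:old}. Our guiding problem is the following.
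\begin{itemize}
\item[] In the presence of an arbitrary Killing symmetry, find the optimal form of \eqref{eq:old}, and decide how much positive curvature is needed for tightness in the spherical case.
\end{itemize}

We answer with two theorems in Section \ref{sec:6}. For a unit field $X$, Theorem \ref{th:main1} replaces \eqref{eq:old} by
\[
\int_M Q^+\ \geq\ 2\pi\,l_{\min},\qquad m_\alpha\Vol(M)\ >\ 2\pi\,l_{\min}.
\]
The degree $k$ disappears, the orbit space is arbitrary, and the orbits need not all be closed. The theorem also covers fields of nonconstant length. Theorem \ref{th:main2} treats the spherical case: $\xi$ is universally tight if $\|\alpha\|^2g$ has positive sectional curvature, or if $g$ is compatible and has positive Ricci curvature. Thus one Killing symmetry, possibly with zeros, removes the pinching from the contact sphere theorem. We make no claim in the absence of symmetry.

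The first theorem refines the Gauss--Bonnet argument of \cite{K08}. The second needs a different idea. A connected dividing set on a sphere is tight or overtwisted according to the sign of an Euler number, and we recover this sign from curvature by an integral identity (Proposition \ref{th:identity}). In Section \ref{sec:7} we show that the constant $2\pi$ is optimal on every Seifert fibration whose base is not a sphere with at most two cone points. We also show that two natural weakenings of positive curvature admit overtwisted examples.

\section{Adapted metrics and their symmetries.}\label{sec:2}

Throughout, $M$ is closed, connected and oriented by $\alpha\wedge d\alpha$, so that $\mu>0$. All objects are smooth. Our standing assumption is:
\begin{itemize}
\item[(A)] $g$ is adapted to $\alpha$, and $X\not\equiv0$ is a Killing field of $g$ whose flow preserves $\xi$.
\end{itemize}
Most computations take place in the \emph{normalized metric}
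\[
\hat g=\|\alpha\|^2g.
\]
The symbols $\|\cdot\|$, $\Vol$ and $\Delta_M$ (the nonnegative Laplacian) refer to $g$. The symbols $|\cdot|$, $\langle\cdot,\cdot\rangle$, $\nabla$ and $\Ric$ refer to $\hat g$, or to its quotient metric. We have $|\alpha|=1$ and $\hat\ast\,d\alpha=\nu\alpha$, where $\nu=\mu/\|\alpha\|$. The $\hat g$-dual $R$ of $\alpha$ is the Reeb field. Its orbits are $\hat g$-geodesics, because $\langle\nabla_RR,\cdot\rangle=\iota_Rd\alpha=0$.

\begin{lemma}\label{th:torus}
The closure $G$ of the flow of $X$ in the isometry group of $g$ is a torus of dimension $1$ or $2$, and it preserves $\alpha$ and $\hat g$. If $\dim G=2$, then either $G$ acts freely, or $M/G$ is an interval, the orbits over its ends are circles $C_1,C_2$, and $G$ acts freely elsewhere.
\end{lemma}
\begin{proof}
Let $\phi$ belong to the flow, so that $\phi^*\alpha=u\alpha$ with $u>0$. Since $\phi$ preserves $\xi^\perp=\ker d\alpha$, we have $0=\iota_Rd(u\alpha)=(Ru)\alpha-du$. Hence $du$ vanishes on $\xi$, and $u$ is constant because $\xi$ is bracket generating. The invariance of $\int_M\alpha\wedge d\alpha$ gives $u=1$.

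An effective torus action has free principal orbits. So $\dim G\leq3$, and equality would make $\alpha$ an invariant, hence closed, form on $T^3$. The last statement is the standard description of effective $T^2$-actions on closed orientable 3-manifolds \cite{Mostert}.
\end{proof}

We call $X$ \emph{periodic} if $\dim G=1$, and then $\tau$ denotes the least period of its flow. If in addition $X$ has no zeros, we obtain a Seifert fibration $\pi:M\to\Sigma$ over a closed orientable orbifold. The orbit over a point of order $p$ has period $\tau/p$. We identify invariant functions and basic forms on $M$ with objects on $\Sigma$, and write
\begin{equation}\label{eq:split}
\hat g=h+w^2\theta^2,\qquad w=|X|,\qquad \theta(X)=1,\qquad d\theta=F\omega .
\end{equation}
Here $h$ is the quotient metric and $\omega$ its area form, with $\theta\wedge\omega>0$. Let $K$ be the Gauss curvature of $h$ and $\star$ its Hodge star. The number
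\begin{equation}\label{eq:euler}
\int_M\theta\wedge d\theta=\tau\int_\Sigma F\omega=-\tau^2e(M)
\end{equation}
is the same for all invariant 1-forms $\theta$ with $\theta(X)=1$, and $e(M)$ is the Euler number of the fibration. The next lemma is a form of \cite[Theorem 3.4]{K08}.

\begin{lemma}\label{th:structure}
Let $\hat g$ be as in \eqref{eq:split}. An invariant form $\alpha=f\theta+\lambda$, with $\lambda$ basic, satisfies $|\alpha|=1$ and $\hat\ast\,d\alpha=\nu\alpha$ if and only if
\begin{equation}\label{eq:structure}
\frac{f^2}{w^2}+|\lambda|^2=1,\qquad df=\nu w\star\lambda,\qquad fF\omega+d\lambda=\frac{\nu f}{w}\,\omega .
\end{equation}
\end{lemma}
\begin{proof}
Compare $d\alpha=df\wedge\theta+fF\omega+d\lambda$ with $\hat\ast\,\alpha=(f/w)\,\omega+w\star\lambda\wedge\theta$.
\end{proof}

\section{Topology of the characteristic surface.}\label{sec:3}

In this section $X$ is periodic. Put $f=\alpha(X)$, so that $df=-\iota_Xd\alpha$.

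\begin{definition}
The \emph{characteristic surface} is $T=\{f=0,\ X\neq0\}$. If $X$ has no zeros, the \emph{dividing set} is $\Gamma=\pi(T)$. A \emph{cone disc} is a disc in $\Sigma$ which contains at most one cone point.
\end{definition}

Since $d\alpha$ is nondegenerate on $\xi$, we have $df\neq0$ along $T$. Since $Xf=Rf=0$ and $\langle X,R\rangle=f$, the fields $X$ and $R$ form an orthogonal frame of $T$. The set $\Gamma$ is a union of disjoint circles. It avoids the cone points, where every smooth function on $\Sigma$ is critical. A compact connected orientable 2-orbifold with nonempty boundary has positive orbifold Euler characteristic $\chi$ exactly when it is a cone disc.

We use the following part of Giroux's classification.

\begin{theorem}[{\cite[Section 4]{Giroux01}}]\label{th:giroux}
Let $\xi$ be an invariant contact structure on a principal circle bundle over a closed orientable surface $\Sigma$.
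\begin{itemize}
\item[(a)] If $\Sigma\neq S^2$, then $\xi$ is universally tight if and only if no component of $\Sigma\setminus\Gamma$ is a disc.
\item[(b)] If $\Sigma=S^2$ and $\xi$ is universally tight, then $\Gamma$ is empty or connected.
\end{itemize}
\end{theorem}

To allow cone points on a sphere we repeat an argument of Lutz \cite{Lutz}.

\begin{lemma}\label{th:lutz}
Let $X$ have no zeros, and let $\alpha_0,\alpha_1$ be invariant positive contact forms such that $\alpha_0(X)$ and $\alpha_1(X)$ have the same sign at every point. Then $\ker\alpha_0$ and $\ker\alpha_1$ are isotopic.
\end{lemma}
\begin{proof}
The two functions vanish transversally on the same set, so their ratio is smooth and positive. After rescaling $\alpha_1$ we have $\alpha_i=f\theta+\lambda_i$ with the same $f$. For $\alpha=f\theta+\lambda$, the form
\[
\alpha\wedge d\alpha=\theta\wedge(f^2d\theta+f\,d\lambda+\lambda\wedge df)
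\]
is affine in $\lambda$. Hence all convex combinations of $\alpha_0$ and $\alpha_1$ are contact forms, and Gray's theorem applies.
\end{proof}

Suppose now that $M$ is simply connected. By the classification of circle actions \cite{Orlik}, we may identify $M$ with $S^3\subset\mathbb C^2$, preserving orientation, so that up to a positive factor
\begin{equation}\label{eq:linear}
X=p\,\partial_{\phi_1}+q\,\partial_{\phi_2},\qquad z_j=r_je^{i\phi_j},
\end{equation}
with coprime integers $p>0$ and $q$. The field has zeros exactly when $q=0$, and they form the circle $C=\{z_1=0\}$. In that case the invariant field $R$ is tangent to $C$, so along $C$ we have $d\alpha=c\,dx_1\wedge dy_1$ with $c$ nowhere zero. Consequently $f=\frac c2r_1^2+O(r_1^3)$, and $T$ is still a compact surface, disjoint from $C$.

\begin{proposition}\label{th:S3}
Let $M$ be simply connected. Then $\xi$ is isotopic to the standard tight structure on $S^3$ in each of the following cases:
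\begin{itemize}
\item[(i)] $T=\emptyset$;
\item[(ii)] $X$ has no zeros, $\Gamma$ is a circle which splits $\Sigma$ into two cone discs, and $\int_\Sigma F\omega<0$.
\end{itemize}
\end{proposition}
\begin{proof}
The standard form is $\alpha_0=r_1^2d\phi_1+r_2^2d\phi_2$, and its kernel is tight \cite{Bennequin}. We have $\alpha_0(X)=pr_1^2+qr_2^2$. Assume first that $q\neq0$. Computing \eqref{eq:euler} with the form $r_1^2d\phi_1/p+r_2^2d\phi_2/q$ shows that $\int_\Sigma F\omega$ has the sign of $q$.

In case (i) we may also compute \eqref{eq:euler} with the positive contact form $\alpha/f$. Thus $q>0$, and Lemma \ref{th:lutz} applies to $\alpha_0$ and one of $\pm\alpha$. In case (ii) we have $q<0$, so the dividing set $\Gamma_0$ of $\alpha_0$ also splits $\Sigma$ into two cone discs. An isotopy of $\Sigma$ supported away from the cone points carries $\Gamma$ to $\Gamma_0$. Its horizontal lift is equivariant, and after applying it we can use Lemma \ref{th:lutz} again.

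There remains case (i) with $q=0$. Changing the sign of $\alpha$ if necessary, assume $f\geq0$. For $\varepsilon>0$, the Reeb field of $\alpha/(f+\varepsilon)$ is $X+\varepsilon R$. Since $R$ is smooth and tangent to $C$, the function $d\phi_1(R)$ is bounded. So for small $\varepsilon$ this Reeb field is tangent to $C$ and transverse to the discs $\{\phi_1=\text{const}\}$. Hence $\xi$ is supported by the open book with disc pages, and is isotopic to $\ker\alpha_0$ \cite{Giroux02}.
\end{proof}

We recall two facts from \cite{Scott}. A compact orientable 2-orbifold is finitely covered by a surface, unless it is a sphere with one cone point or with two of different orders. The pullback of a Seifert fibration by such a covering is a circle bundle, which finitely covers the original total space.

\begin{proposition}\label{th:disc}
Let $X$ have no zeros. If $\xi$ is not universally tight, then some component of $\Sigma\setminus\Gamma$ is a cone disc.
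\end{proposition}
\begin{proof}
If $\chi(\Sigma)\leq0$, pull the fibration back to a closed surface of positive genus. The lifted contact structure is not universally tight, so by Theorem \ref{th:giroux}(a) its dividing set cuts off a disc. This disc finitely covers a component of $\Sigma\setminus\Gamma$, which therefore has $\chi>0$.

If $\chi(\Sigma)>0$, then $\Sigma$ is a sphere with at most three cone points. When $\Gamma\neq\emptyset$, at least two components of $\Sigma\setminus\Gamma$ are discs, and one of them is a cone disc. When $\Gamma=\emptyset$, the form $\alpha/f$ shows that $e(M)\neq0$, so $\pi_1(M)$ is finite \cite{Scott}. Proposition \ref{th:S3}(i), applied to the universal cover, then contradicts the hypothesis.
\end{proof}

\section{Geometry of the dividing set.}\label{sec:4}

Let $X$ be periodic and without zeros. Away from the critical points of $f$ on $\Sigma$, put
\[
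N=\frac{\nabla f}{|\nabla f|},\qquad \kappa=\dv_hN,\qquad \sigma=\sqrt{1-f^2/w^2}.
\]
Thus $\kappa$ is the geodesic curvature of the level curves of $f$. Equations \eqref{eq:structure} become
\begin{equation}\label{eq:level}
|\nabla f|=\nu w\sigma,\qquad \lambda=-\sigma\star N^\flat,\qquad fF=\dv_h(\sigma N)+\frac{\nu f}{w}.
\end{equation}
Along $\Gamma$ we have $\sigma=1$, and $(R,N)$ is a positive orthonormal frame. So $R$ orients $\Gamma$ as the boundary of $\{f\geq0\}$. A prime will denote the derivative with respect to the arclength $s$ of a level curve. We also write $N$ for the unit normal of $T$ obtained by horizontal lift, and $\II(Y,Z)=\langle\nabla_YN,Z\rangle$ for the second fundamental form of $T$.

The first assertion below is equivalent to the formula for geodesic curvature in \cite[Proposition 4.3]{K08}.

\begin{proposition}\label{th:geodesic}
The dividing set consists of closed geodesics of $h$. Along it,
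\begin{gather}
F=-\varphi''-K\varphi,\qquad\text{where } \varphi=\frac1{\nu w},\label{eq:jacobi}\\
\II(R,R)=0,\qquad \II(R,X)=-\tfrac12w^2F,\label{eq:II}\\
\Ric(R,R)=K-\tfrac12w^2F^2-\frac{w''}{w}.\label{eq:ric}
\end{gather}
\end{proposition}
\begin{proof}
Near $\Gamma$ we have $\sigma=1+O(f^2)$ and, by the first equation in \eqref{eq:level}, $N\sigma=-\nu f/w+O(f^2)$. The last equation in \eqref{eq:level} then gives
\[
\kappa=fF+O(f^2).
\]
In particular $\kappa=0$ on $\Gamma$. Extend $\varphi$ as $1/|\nabla f|$. The flow of $\varphi N$ moves level curves to level curves, so the variation formula for geodesic curvature gives $\varphi N\kappa=-\varphi''-(K+\kappa^2)\varphi$. Since $\varphi Nf=1$, this is \eqref{eq:jacobi} on $\Gamma$.

We have $\II(R,R)=0$ because Reeb orbits are geodesics. As $X$ is Killing, with dual form $w^2\theta$,
\[
\II(R,X)=-\langle\nabla_RX,N\rangle=-\tfrac12\,d(w^2\theta)(R,N)=-\tfrac12w^2F.
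\]
The Gauss curvature of $T$ is $-w''/w$. By the Gauss equation, the plane of $R$ and $X$ has sectional curvature $\frac14w^2F^2-w''/w$. By O'Neill's formula, the plane of $R$ and $N$ has sectional curvature $K-\frac34w^2F^2$. The sum of the two is \eqref{eq:ric}.
\end{proof}

We now express $K$ through the original metric. Where $X\neq0$, let $E=X^\perp$ and let $\kappa_E$ be the sectional curvature of $E$ in $g$. Let $\eta$ be the $g$-dual of $X/\|X\|$, and $\E=(\ast\,d\eta)(X/\|X\|)$. Define
\begin{equation}\label{eq:Q}
Q=\kappa_E+\tfrac34\E^2+\Delta_M\ln\|\alpha\|+g\bigl(d\ln\|X\|,d\ln\|\alpha\|\bigr).
\end{equation}
This definition does not require $X$ to be periodic. For a unit field the last term vanishes, and $Q$ is the function used in \cite[Theorem 6.5]{K08}.

\begin{lemma}\label{th:Q}
We have $Q=\|\alpha\|^2K$ and $\ \|X\|^{-1}Q\,d\mathrm{vol}_g=K\,\theta\wedge\omega$.
\end{lemma}
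\begin{proof}
The quotient metric $g_\Sigma$ of $g$ has curvature $\kappa_E+\frac34\E^2$, by O'Neill's formula. On invariant functions its Laplacian is $\Delta_\Sigma u=\Delta_Mu+g(d\ln\|X\|,du)$. Since $h=\|\alpha\|^2g_\Sigma$, the first identity is the formula for a conformal change of Gauss curvature. The second follows from $d\mathrm{vol}_g=\|X\|\,\|\alpha\|^{-2}\,\theta\wedge\omega$.
\end{proof}

\section{Harmonic forms and the Euler number.}\label{sec:5}

In this section $X$ is periodic and integrals are taken in $\hat g$. Let $V$ be a compact Riemannian manifold with boundary, and let $Y$ be dual to a closed and coclosed 1-form on $V$. Along $\partial V$ write $Y=Z+yn$, with $Z$ tangent and $n$ the outward unit normal. We need Reilly's formula \cite{Reilly} in the form
\begin{equation}\label{eq:reilly}
\int_V|\nabla Y|^2+\Ric(Y,Y)=-\int_{\partial V}\langle\nabla_Zn,Z\rangle+2y\dv_{\partial V}Z+y^2\dv_{\partial V}n .
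\end{equation}
To check it, note that the left integrand equals $\dv(\nabla_YY)$. Since $\dv Y=0$,
\[
\langle\nabla_YY,n\rangle=Zy-\langle\nabla_Zn,Z\rangle-y\dv_{\partial V}Z-y^2\dv_{\partial V}n,
\]
and one integrates $Zy$ by parts.

Our first application is a connectedness statement in the spirit of Frankel's theorem \cite{Frankel}.

\begin{lemma}\label{th:connected}
Let $M$ be simply connected, $\Ric>0$ and $T\neq\emptyset$. Then $X$ has no zeros, and $\Gamma$ is a circle which splits $\Sigma$ into two cone discs.
\end{lemma}
\begin{proof}
Let $V$ be the closure of a component of $M\setminus T$, or a finite cover of it. We claim:
\begin{itemize}
\item[($\ast$)] every closed invariant 1-form $\gamma$ on $V$ with $\gamma(X)=0$ is exact.
\end{itemize}
Solve a Neumann problem to find $u$ such that $\beta=\gamma+du$ is coclosed and $\beta(n)=0$. After averaging, $u$ is invariant, so $\beta(X)=0$. Along $\partial V$ the dual field of $\beta$ is then a multiple of $R$. By $\II(R,R)=0$, the right side of \eqref{eq:reilly} vanishes. Hence $\beta=0$, which proves ($\ast$).

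Suppose that $X$ has zeros, so that $q=0$ in \eqref{eq:linear}. Then $z_2$ is the quotient map onto the closed unit disc. Take the piece $V$ which contains $C$. Since $f$ changes sign across $T$, there is a point $a$ of the open disc outside $z_2(V)$. The form $d\arg(z_2-a)$ has period $2\pi$ on $C$, contrary to ($\ast$).

So $X$ has no zeros. If the closure of a component of $\Sigma\setminus\Gamma$ is not a cone disc, it is finitely covered by a surface with $\chi\leq0$. This surface carries a closed nonexact 1-form, whose pullback to the induced circle bundle contradicts ($\ast$). Thus all components are cone discs. Each has one boundary circle and $\Sigma$ is connected, so there are exactly two.
\end{proof}

The next identity compares the Euler number with an integral over the dividing set. The idea of adding Reilly's formulas from the two sides of a surface is familiar from Choi and Wang \cite{CW}. Our torus need not be minimal, and we compensate by letting the harmonic form jump across it by a multiple of $\alpha/w$.

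\begin{proposition}\label{th:identity}
Let $X$ have no zeros and let $\Gamma$ be a single circle. On $V_\pm=\{\pm f\geq0\}\subset M$ there are vector fields $Y_\pm$ with $\langle Y_\pm,X\rangle=1$ and
\begin{equation}\label{eq:identity}
\sum_\pm\int_{V_\pm}|\nabla Y_\pm|^2+\Ric(Y_\pm,Y_\pm)
=\tau\,\frac{\int_\Sigma F\omega\ \int_\Gamma F\,ds}{\int_\Gamma w^{-1}ds}.
\end{equation}
In particular, if $\Ric>0$, then $\int_\Sigma F\omega$ and $\int_\Gamma F\,ds$ are nonzero and have the same sign.
\end{proposition}
\begin{proof}
Put $c=-\int_\Sigma F\omega\big/\int_\Gamma w^{-1}ds$. We first construct closed, coclosed, invariant forms $\beta_\pm$ on $V_\pm$ such that
\begin{equation}\label{eq:jump}
\beta_\pm(X)=1,\qquad \beta_+-\beta_-=\frac cw\,\alpha\quad\text{at all points of }T.
\end{equation}
The orbifolds $\pi(V_\pm)$ are connected and have boundary, so $F\omega=da_\pm$ on them. The forms $\gamma_\pm=\theta-a_\pm$ are closed. By Stokes' theorem, $\int_\Gamma(a_--a_+)=-\int_\Sigma F\omega$. Since $\alpha$ restricts to $ds$ on $T$, the choice of $c$ implies that $\gamma_+-\gamma_--c\alpha/w$ restricts on $T$ to $-du_0$, for an invariant function $u_0$.

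Choose an invariant function $u$ on $V_+$ with $u=u_0$ and $Nu=(\gamma_--\gamma_+)(N)$ on $T$. By Borel's lemma we may also prescribe its higher normal derivatives. We determine them recursively so that the codifferentials $d^*(\gamma_++du)$ and $d^*\gamma_-$ have the same Taylor series along $T$. Replace $\gamma_+$ by $\gamma_++du$. As $\alpha(N)=0$, the forms $\gamma_\pm$ now satisfy \eqref{eq:jump}, and the functions $d^*\gamma_\pm$ fit together into a smooth invariant function $b$ on $M$. The normal components of $\gamma_\pm$ agree, so $\int_Mb=0$. Solve $d^*du_1=-b$ on $M$, with $u_1$ invariant, and set $\beta_\pm=\gamma_\pm+du_1$.

Let $Y_\pm$ be dual to $\beta_\pm$. Along $T$ we have $Y_\pm=Z_\pm+yN$ with the same function $y$, and
\[
Z_\pm\in\frac X{w^2}+\mathbb R\,R,\qquad Z_+-Z_-=\frac cw\,R.
\]
The outward normal of $V_\pm$ is $\mp N$. When we add the two formulas \eqref{eq:reilly}, the terms in $y^2$ cancel, and the left side of \eqref{eq:identity} becomes
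\[
\int_T\II(Z_+-Z_-,\,Z_++Z_-)+2y\dv_T(Z_+-Z_-).
\]
The area form of $T$ is $w\,ds\wedge\theta$. Its contraction with $R/w$ is $\theta$, which is closed on $T$, so the divergence term vanishes. By \eqref{eq:II}, the first term equals $2cw^{-3}\,\II(R,X)=-cF/w$. Its integral over $T$ is $-c\,\tau\int_\Gamma F\,ds$, as claimed.
\end{proof}

\section{Proofs of the Main Theorems.}\label{sec:6}

\begin{theorem}[Main Theorem (volume bound)]\label{th:main1}
Assume \emph{(A)}, and let $X$ have no zeros. If $\xi$ is not universally tight, then $X$ has closed orbits, and their least period $\tau_{\min}$ satisfies
\begin{itemize}
\item[\emph{(B)}] $\displaystyle\int_M\frac{Q^+}{\|X\|}\,d\mathrm{vol}_g\ \geq\ 2\pi\,\tau_{\min}$,
\item[\emph{(C)}] $\displaystyle m_\alpha\Vol(M)\ >\ 2\pi\,\tau_{\min}$, \quad where $\displaystyle m_\alpha=\max_M\frac{Q^+}{\|X\|}$.
\end{itemize}
Here $Q$ is given by \eqref{eq:Q}. If $\|X\|=1$, then $\tau_{\min}$ is the length $l_{\min}$ of the shortest closed orbit.
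\end{theorem}
\begin{proof}
Suppose first that $X$ is periodic. By Proposition \ref{th:disc}, some component $\Omega$ of $\Sigma\setminus\Gamma$ is a cone disc. Let $p$ be the order of its cone point, with $p=1$ if there is none. Its boundary is a geodesic of $h$, by Proposition \ref{th:geodesic}. Lemma \ref{th:Q} and the orbifold Gauss--Bonnet formula give
\[
\int_{\pi^{-1}(\Omega)}\frac{Q}{\|X\|}\,d\mathrm{vol}_g=\tau\int_\Omega K\omega=2\pi\,\frac\tau p\ \geq\ 2\pi\,\tau_{\min},
\]
because $\tau/p$ is the period of an orbit. This proves (B). It also proves (C), since $\pi^{-1}(\Omega)$ has smaller volume than $M$.

Now let $\dim G=2$ in Lemma \ref{th:torus}. If $G$ acts freely, replace $X$ by a generator of a circle subgroup $S^1\subset G$. The circle $G/S^1$ acts freely on $\Sigma$ and preserves $f$, so no component of $\Sigma\setminus\Gamma$ is a disc. This contradicts Proposition \ref{th:disc}.

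Hence $M/G$ is an interval, and the closed orbits of $X$ are $C_1$ and $C_2$. Let $\tau_1,\tau_2$ be their periods. Approximate $X$ by periodic fields $X_j$ in the Lie algebra of $G$, and let $Q_j$ be the corresponding functions \eqref{eq:Q}. For large $j$ the field $X_j$ has no zeros, and its orbit space is a sphere with no cone points other than, possibly, $C_1$ and $C_2$. By Gauss--Bonnet, $\int_MQ_j/\|X_j\|\,d\mathrm{vol}_g$ is $2\pi$ times the sum of the $X_j$-periods of $C_1$ and $C_2$. Since $X_j\to X$ smoothly, we obtain
\begin{equation}\label{eq:lens}
\int_M\frac{Q}{\|X\|}\,d\mathrm{vol}_g=2\pi(\tau_1+\tau_2),
\end{equation}
which implies (B) and (C).
\end{proof}

\begin{remark}
Inequality (C) contains \cite[Theorem 6.5]{K08}. It also contains \cite[Theorem 6.1]{K08}, whose curvature hypothesis gives $Q\leq\Delta_M\ln\|\alpha\|$. The gain is the full factor $k$, which is unbounded over Seifert fibrations. For the base $S^2(2,3,7)$, where $\chi=-1/42$, it is at least $84$.
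\end{remark}

For curl eigenfields we can also improve the constant $4\pi/k$ of \cite[Corollary 6.3]{K08}, without assuming that $\E$ is constant. Let $j_0$ be the first zero of the Bessel function $J_0$, so that $j_0^2\approx5.78$.

\begin{corollary}
Assume \emph{(A)}, with $X$ periodic, $\|X\|=1$, $\mu$ constant and $\kappa_E+\frac34\E^2\leq0$. If $\xi$ is not universally tight, then
\[
\Vol(M)\,\max_M\mu(\mu-\E)\ >\ \pi j_0^2\,l_{\min}.
\]
\end{corollary}
\begin{proof}
Here $\nu w=\mu$, and \eqref{eq:structure} gives $\Delta_\Sigma f=\mu(\mu-\E)f$ in the metric $g_\Sigma$. The cone disc $\Omega$ of Proposition \ref{th:disc} is covered $p$ times by a smooth disc $D$ of nonpositive curvature. Using $f$ as a test function, we see that the first Dirichlet eigenvalue $\Lambda$ of $D$ is at most $\max\mu(\mu-\E)$. Subdomains of $D$ satisfy the Euclidean isoperimetric inequality \cite{Weil}, so the Faber--Krahn theorem \cite[Chapter IV]{Chavel} gives $\Lambda\operatorname{Area}(D)\geq\pi j_0^2$. Finally, $\Vol(M)>(\tau/p)\operatorname{Area}(D)$.
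\end{proof}

When $\Sigma$ is a sphere with at most two cone points, Gauss--Bonnet gives (B) whether or not $\xi$ is tight, as in \eqref{eq:lens}. So on $S^3$ and on lens spaces a criterion of another kind is required. In the next theorem $X$ may have zeros.

\begin{theorem}[Main Theorem (positive curvature)]\label{th:main2}
Assume \emph{(A)}. Suppose that $\hat g=\|\alpha\|^2g$ has positive Ricci curvature, and that one of the following holds:
\begin{itemize}
\item[\emph{(D)}] $Q\geq0$ wherever $X\neq0$;
\item[\emph{(E)}] $\mu/\|\alpha\|$ is constant;
\item[\emph{(F)}] $\mu\|X\|$ is constant.
\end{itemize}
Then $\xi$ is universally tight, and the universal cover of $(M,\xi)$ is the standard contact 3-sphere.
\end{theorem}
\begin{proof}
By Myers' theorem the universal cover is closed, so we may assume that $M$ is simply connected. If $X$ is not periodic, we replace it by a generator of a circle subgroup of $G$. We call this the toric case; none of (D), (E), (F) will be used in it.

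If $T=\emptyset$, Proposition \ref{th:S3}(i) applies. Otherwise, by Lemma \ref{th:connected}, $X$ has no zeros and $\Gamma$ is a circle which splits $\Sigma$ into two cone discs. We claim that
\begin{equation}\label{eq:claim}
\int_\Gamma K\varphi\,ds\geq0,\qquad \varphi=\frac{1}{\nu w}=\frac{1}{\mu\|X\|}.
\end{equation}
Under (D) this follows from Lemma \ref{th:Q}. In the other cases we use the inequality $K>w''/w$ on $\Gamma$, which follows from \eqref{eq:ric}. In the toric case $T$ is a $G$-orbit, so $w$ is constant on it and $K>0$. Under (E), $\nu$ is constant and
\[
\nu\int_\Gamma K\varphi\,ds>\int_\Gamma\frac{w''}{w^2}\,ds=2\int_\Gamma\frac{(w')^2}{w^3}\,ds\geq0 .
\]
Under (F), $\varphi$ is constant and $\int_\Gamma K\,ds>\int_\Gamma (w''/w)\,ds=\int_\Gamma(w'/w)^2ds\geq0$. This proves \eqref{eq:claim}.

Integrating \eqref{eq:jacobi} now gives $\int_\Gamma F\,ds\leq0$. By Proposition \ref{th:identity} we conclude that $\int_\Sigma F\omega<0$, and Proposition \ref{th:S3}(ii) finishes the proof.
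\end{proof}

\begin{corollary}\label{th:sphere}
Under \emph{(A)}, the structure $\xi$ is universally tight if either
\begin{itemize}
\item[(i)] $\|\alpha\|^2g$ has positive sectional curvature, or
\item[(ii)] $g$ is compatible and has positive Ricci curvature.
\end{itemize}
\end{corollary}
\begin{proof}
In case (i), local quotients of $\hat g$ by the flow have positive curvature, by O'Neill's formula. The computation in Lemma \ref{th:Q} is local, so (D) holds. In case (ii), $\hat g=g$ and (E) holds.
\end{proof}

\section{Conclusions}\label{sec:7}

We close with examples which test the two theorems. First, the volume bound cannot be improved, even on a fixed fibration.

\begin{proposition}\label{th:sharp}
Let a closed oriented 3-manifold $M$ carry an effective circle action without fixed points, whose base $\Sigma$ is not a sphere with at most two cone points. For every $\varepsilon>0$ there are $\alpha$, $g$ and a generator $X$ of the action satisfying \emph{(A)}, such that $\|X\|=1$, $\xi$ is not universally tight, and
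\[
\int_MQ^+\,d\mathrm{vol}_g=2\pi\,l_{\min},\qquad m_\alpha\Vol(M)<(2\pi+\varepsilon)\,l_{\min}.
\]
\end{proposition}
\begin{proof}
We choose $h$, $f$ and $w$, and solve \eqref{eq:level} for $\nu$, $\lambda$ and $F$. The main point is to obtain the right Euler number.

\emph{The metric $h$.} Let $p\geq1$ be the largest order of a point of $\Sigma$. Let $\Omega_+$ be a cone disc centered at such a point, $\Gamma=\partial\Omega_+$, and $\Omega_-$ the closure of the complement. Then $\chi(\Omega_-)\leq0$, so $\Omega_-$ has a flat or hyperbolic metric with geodesic boundary. Flatten a collar of the boundary, keeping its warping function convex, and attach a rotationally symmetric cap. This gives an orbifold metric $h$ with $K\leq0$ on $\Omega_-$ and $K\geq0$ on $\Omega_+$, in which $\Gamma$ is the middle circle of a flat cylinder. Since $\int_\Sigma K^+\omega=2\pi/p$, there is a smooth $w_0>0$ with
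\begin{equation}\label{eq:w0}
w_0^2K^+\leq1,\qquad \int_\Sigma w_0^{-2}\omega<\frac{2\pi+\varepsilon}{p}.
\end{equation}

\emph{The function $f$.} Take a Morse function $f$ with regular zero set $\Gamma$, which depends only on the height in the cylinder. We require it to be positive and rotationally symmetric inside $\Omega_+$, with the center as its only critical point there. Let $S$ be the critical set. Then $\kappa=O(1/\operatorname{dist}(\cdot,S))$, $\kappa=0$ near $\Gamma$, and $\int_{\Omega_+}(\kappa/f)\,\omega<0$. Compose $f$ with an increasing diffeomorphism of $\mathbb R$ which is the identity on $[0,\infty)$, and is multiplication by a large constant outside a fixed small neighborhood of that ray. This leaves $\kappa$ unchanged and makes $\int_\Sigma(\kappa/f)\,\omega<0$. Put
\[
I(w)=\int_\Sigma\frac\kappa f\,\omega+\int_\Sigma\frac{|\nabla f|}{w^2\sigma(1+\sigma)}\,\omega,\qquad \sigma=\sqrt{1-f^2/w^2}.
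\]
After multiplying $f$ by a small constant, we have $|f|<w_0$ and $I(w_0)<0$.

\emph{The function $w$.} Away from $\Gamma$ we have $w=|f|/\sqrt{1-\sigma^2}$, so we may lower $w_0$ by lowering the corresponding function $\sigma_0$. On a small neighborhood $U$ of $S$, interpolate $\sigma^2$ between $\sigma_0^2$ and $|\nabla f|^2$, so that $|\nabla f|\leq\sigma\leq\sigma_0$ on $U$ and $\sigma=|\nabla f|$ near $S$. On $U$, both $w^{-2}$ and the second integrand of $I$ are at most $f^{-2}$. Hence \eqref{eq:w0} and $I<0$ persist if $U$ is small.

Next multiply $\sigma$ by $1-t\rho$, where $0\leq t<1$ and $0\leq\rho\leq1$. We take $\rho$ equal to $1$ on an open set and supported in a small disc away from $\Gamma\cup\overline U$. As $|f|\leq w\leq w_0$, condition \eqref{eq:w0} persists for all $t$ if the disc is small. Meanwhile $I$ is continuous in $t$ and tends to $+\infty$ as $t\to1$. So we can choose $t$, and then $\tau>0$, such that $I(w)=-\tau e(M)$. Let $X$ be the generator of period $\tau$.

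\emph{The contact form.} Define $\nu$, $\lambda$ and $F$ by \eqref{eq:level}. They are smooth near $S$, where $\nu=1/w$ and $\sigma N=\nabla f$. The function $F$ is smooth across $\Gamma$, because $\dv_h(\sigma N)$ vanishes there. Write $\sigma N=N-(1-\sigma)N$ with $1-\sigma=f^2/(w^2(1+\sigma))$. An integration by parts gives
\[
\int_\Sigma F\omega=\int_\Sigma\Bigl(\frac\kappa f-\frac{|\nabla f|}{w^2(1+\sigma)}+\frac{|\nabla f|}{w^2\sigma}\Bigr)\omega=I(w).
\]
By \eqref{eq:euler}, $M$ has an invariant form $\theta$ with $\theta(X)=1$ and $d\theta=F\omega$. By Lemma \ref{th:structure}, the metric $\hat g=h+w^2\theta^2$ is adapted to $\alpha=f\theta+\lambda$, and hence so is $g=w^{-2}\hat g$. For this metric,
\[
\|X\|=1,\qquad Q=w^2K\leq1,\qquad \Vol(M)=\tau\int_\Sigma w^{-2}\omega,\qquad l_{\min}=\frac\tau p .
\]
Together with Lemma \ref{th:Q} and \eqref{eq:w0}, this gives both assertions about $Q$.

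Finally, pull back to a closed surface covering $\Sigma$. The preimage of $\Omega_+$ consists of discs, and the components of the preimage of $\Omega_-$ have $\chi\leq0$. In particular, if the surface is a sphere, its dividing set is disconnected. By Theorem \ref{th:giroux}, $\xi$ is not universally tight.
\end{proof}

For Theorem \ref{th:main2} we use a rotationally symmetric family. Let $h=dt^2+r(t)^2d\phi^2$, $0\leq t\leq L$, be a metric on $S^2$, and put
\[
g=\hat g=h+\theta^2,\qquad \alpha=\cos\psi(t)\,\theta+r\sin\psi(t)\,d\phi,\qquad \dot\psi>0 .
\]
Equations \eqref{eq:structure} hold, with $\nu=\dot\psi$, exactly when $F\cos\psi=-(\dot r/r)\sin\psi$. If $\int F\omega<0$, the choice $\tau=-\int F\omega$ realizes these data on $S^3$.

\begin{example}
Take $r=\sin t$ and $\tan\psi=\varepsilon\tan t$, with $\psi$ running from $0$ to $\pi$ and $\varepsilon$ small. Then $F=-\varepsilon$, and $g$ is a Berger metric whose sectional curvatures fill the interval $[\varepsilon^2/4,\,1-3\varepsilon^2/4]$. It is neither $1/4$-pinched nor compatible, and the dividing set is nonempty. Corollary \ref{th:sphere}(i) applies to it.
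\end{example}

\begin{example}
Almost nonnegative curvature is not enough. Fix a concave $r$ which is constant on $[L/3,2L/3]$. Take $\psi=\varepsilon t$ for $t\leq L/3$ and $\psi=2\pi-\varepsilon(L-t)$ for $t\geq2L/3$. Put $F=0$ on the middle interval and $F=-(\dot r/r)\tan\psi\leq0$ elsewhere. Then $F=O(\varepsilon)$ in $C^1$, so the curvature tensor of $g$ differs by $O(\varepsilon)$ from that of $(S^2,h)\times\mathbb R$. Thus the sectional curvature is at least $-O(\varepsilon)$, while the diameter and the curvature stay bounded. The dividing set has two components, so this structure on $S^3$ is overtwisted, by Theorem \ref{th:giroux}(b).
\end{example}

\begin{example}
Positivity of $\Ric(R,R)$ alone is not enough either, even for compatible metrics. This answers a question mentioned in the introduction of \cite{Becker}. On $S^3$ put $t=r_2^2$ and $\alpha=a(t)\,d\phi_1+b(t)\,d\phi_2$. Let the curve $(a,b)$ equal $(1-t,t)$ near its ends, satisfy $a\dot b-\dot ab>0$, and turn about the origin through the angle $5\pi/2$. Then $\xi$ is a full Lutz twist of the standard structure, and is overtwisted.

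For $0<t<1$, let $Z$ be the section of $\xi$ tangent to the tori $\{t=\text{const}\}$ with $d\alpha(\partial_t,Z)=1$. Then $[R,Z]=0$ and $[R,\partial_t]=\zeta(t)Z$, where $\zeta$ vanishes near the ends. Declare $R$, $v\,\partial_t$, $Z/v$ orthonormal, where $v(t)>0$ equals $\sqrt{2t(1-t)}$ near the ends. This is a smooth $T^2$-invariant compatible metric with $\mu=1$. Since $R$ is geodesic and divergence free,
\[
\Ric(R,R)=-\operatorname{tr}\bigl((\nabla R)^2\bigr)=\tfrac12-\tfrac14|\mathcal L_Rg|^2=\tfrac12\bigl(1-\zeta^2v^4\bigr).
\]
This is positive if $v$ is small on the support of $\zeta$.
\end{example}

Conditions (D), (E) and (F) entered only through \eqref{eq:claim}, and we do not know whether they are needed.

\begin{question}
Under (A), does positive Ricci curvature of $\|\alpha\|^2g$ always imply universal tightness? Does Corollary \ref{th:sphere} remain true without a Killing field?
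\end{question}

\begin{thebibliography}{99}

\bibitem{ABBR} A. Agrachev, S. Baranzini, E. Bellini and L. Rizzi, \emph{Quantitative tightness for three-dimensional contact manifolds: a sub-Riemannian approach}, arXiv:2407.00770.

\bibitem{Becker} T. Becker, \emph{Geodesic vector fields, induced contact structures and tightness in dimension three}, arXiv:2403.12903.

\bibitem{Bennequin} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{CH85} S. S. Chern and R. S. Hamilton, \emph{On Riemannian metrics adapted to three-dimensional contact manifolds}, Lecture Notes in Math. 1111, Springer, 1985, 279--308.

\bibitem{CW} H. I. Choi and A. N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983), 559--562.

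\bibitem{Eliashberg89} Y. Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{EG00} J. Etnyre and R. Ghrist, \emph{Contact topology and hydrodynamics I}, Nonlinearity 13 (2000), 441--458.

\bibitem{EKM12} J. Etnyre, R. Komendarczyk and P. Massot, \emph{Tightness in contact metric 3-manifolds}, Invent. Math. 188 (2012), 621--657.

\bibitem{Frankel} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.

\bibitem{GH16} J. Ge and Y. Huang, \emph{$1/4$-pinched contact sphere theorem}, Asian J. Math. 20 (2016); arXiv:1304.5224.

\bibitem{Giroux01} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem{Giroux02} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing 2002, Vol. II, 405--414.

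\bibitem{K08} R. Komendarczyk, \emph{Tight Beltrami fields with symmetry}, Geom. Dedicata 134 (2008); arXiv:math/0612334.

\bibitem{Lutz} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier 27 (1977), no. 3, 1--15.

\bibitem{Mostert} P. S. Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. of Math. 65 (1957), 447--455.

\bibitem{Orlik} P. Orlik, \emph{Seifert Manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem{PS23} D. Peralta-Salas and R. Slobodeanu, \emph{Contact structures and Beltrami fields on the torus and the sphere}, Indiana Univ. Math. J. 72 (2023); arXiv:2004.10185.

\bibitem{Reilly} R. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{Scott} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

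\bibitem{Weil} A. Weil, \emph{Sur les surfaces \`a courbure n\'egative}, C. R. Acad. Sci. Paris 182 (1926), 1069--1071.

\end{thebibliography}
\end{document}
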